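\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\H{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[On the Cheeger--Kohler-Jobin conjecture]{On the Cheeger--Kohler-Jobin conjecture\\ and the generalized Cheeger problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In this paper we prove that, in every dimension, balls have the smallest torsional rigidity among the convex sets with a given Cheeger constant, as conjectured by Lucardesi, Mazzoleni and Ruffini. This is a particular case of a sharp reverse inequality for the generalized Cheeger problem: once the $\alpha$-Cheeger constant is fixed, balls are the only maximizers of the Sobolev--Poincar\'e constant $\lambda_{p,q}$, for every $p>1$ and every $q\leq\alpha$. The same holds for the first Dirichlet eigenvalue when $\alpha$ is large enough. The results are valid for all outward minimizing Lipschitz domains and, in the plane, for all simply connected ones. Counterexamples show the role of the restrictions on the exponents and on the domains.
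\end{abstract}

\maketitle

\section*{Introduction}

Given a bounded open set $\Omega\subseteq\R^n$, $n\geq 2$, and an exponent $1\leq\alpha<1^*=n/(n-1)$, the generalized Cheeger problem is the minimization problem
\begin{equation}\label{halpha}
h_\alpha(\Omega):=\inf_{E\subseteq\Omega}\frac{P(E)}{|E|^{1/\alpha}}\,,
\end{equation}
where $P(E)$ and $|E|>0$ are the perimeter and the volume of $E$ (we refer to~\cite{AFP} for sets of finite perimeter). The quotient is the \emph{$\alpha$-Cheeger ratio} of $E$, the minimizers are the \emph{$\alpha$-Cheeger sets}, and $h_1$ is the usual Cheeger constant, on which one can consult the surveys~\cite{Parini,Leonardi}. The basic theory for $\alpha>1$ is due to Pratelli and Saracco~\cite{PS}; see also~\cite{CS,BrascoBeyond}.\par

A main reason for studying these constants is their link with eigenvalues. Indeed, (\ref{halpha}) is the geometric form of the limit case $p=1$, $q=\alpha$ of the problem
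\[
\lambda_{p,q}(\Omega):=\inf_{u\in W^{1,p}_0(\Omega)\setminus\{0\}}\frac{\int_\Omega|\nabla u|^p}{\big(\int_\Omega|u|^q\big)^{p/q}}\,,\qquad 1<p<\infty\,,\quad 1\leq q<p^*\,,
\]
where $p^*=np/(n-p)$ if $p<n$ and $p^*=\infty$ otherwise. This family contains the first Dirichlet eigenvalue $\lambda_1=\lambda_{2,2}$ and the torsional rigidity $T=1/\lambda_{2,1}$. Kohler-Jobin~\cite{KJ} proved that balls have the smallest torsional rigidity among the sets with a given first eigenvalue, and Brasco~\cite{BrascoKJ} extended her theorem to the pair $\lambda_{p,1}$, $\lambda_{p,q}$. Her method needs the exponent $p$ to be the same in the two functionals. Lucardesi, Mazzoleni and Ruffini~\cite{LMR} asked whether the first eigenvalue can be replaced by the Cheeger constant. They observed that some restriction on the sets is needed, proved that a minimizer exists among convex sets, and conjectured that it must be a ball. In other words, calling $\omega_n$ the volume of the unit ball, they conjectured that
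\begin{equation}\label{ckj}
T(\Omega)\,h_1(\Omega)^{n+2}\geq\frac{\omega_n\,n^{n+1}}{n+2}
\end{equation}
for every convex $\Omega$, with equality only for balls.\par

In this paper we prove this conjecture, which to our knowledge was open, as a special case of a general principle. We show in Theorem~\ref{main} that, if $B$ is a ball, then
\begin{equation}\label{principle}
h_\alpha(\Omega)=h_\alpha(B)\qquad\Longrightarrow\qquad\lambda_{p,q}(\Omega)\leq\lambda_{p,q}(B)
\end{equation}
for every $p>1$ and every $q\leq\alpha$, with equality only if $\Omega$ is a ball. Here $\Omega$ can be any convex set, or more generally any outward minimizing Lipschitz domain; in the plane, it can also be any simply connected Lipschitz domain. The condition $q\leq\alpha$ is the best possible one among those which do not depend on $p$. For fixed $p$ and $q$, moreover, (\ref{principle}) holds for all $\alpha$ close enough to $1^*$. This is in contrast with the classical reverse Cheeger inequality $\lambda_1<\frac{\pi^2}4h_1^2$ for convex sets, which becomes sharp only along degenerating sequences, see~\cite{PariniRev,BrascoIso,CLS}.\par

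Our test functions depend on the distance from the boundary of an $\alpha$-Cheeger set. Functions of the distance were used by P\'olya~\cite{Polya} and by Payne and Weinberger~\cite{PW}, whose method was extended to convex sets in $\R^n$ by Brandolini, Nitsch and Trombetti~\cite{BNT}; the planar case of~(\ref{ckj}) could also be extracted from the torsion estimate of~\cite{PW}. The idea of matching each level set with a ball through a functional other than the volume is Kohler-Jobin's. We add two ingredients. The first is a weighted transplantation from the ball to the domain, governed by the $\alpha$-Cheeger ratio, which decreases all the convex integrals of the gradient and increases the $L^q$ norms with $q\leq\alpha$. The second is a sharp bound for the perimeters of the inner parallel sets of any outward minimizing set, which we derive from the Minkowski inequality of~\cite{AFM}. Thanks to it we never need $\alpha$-Cheeger sets to be convex, a property which~\cite{AC} gives for $\alpha=1$ and~\cite{PS} for $n=2$.\par

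Section~\ref{prelim} lists the known results that we use and the properties of outward minimizing sets. In Section~\ref{parallel} we study the inner parallel sets. Section~\ref{comparison} contains the transplantation, the main theorem and its explicit forms. Lastly, in Section~\ref{counter} we examine what happens outside our assumptions.

\section{Preliminary properties\label{prelim}}

We start by fixing the class of sets under consideration. A \emph{domain} is a non-empty, bounded, connected open set.

\begin{defin}\label{defadm}
A bounded set of finite perimeter $E\subseteq\R^n$ is \emph{outward minimizing} if $P(E)\leq P(F)$ for every bounded set $F\supseteq E$. A domain $\Omega\subseteq\R^n$ with Lipschitz boundary is \emph{admissible} if it is outward minimizing, or if $n=2$ and it is simply connected.
\end{defin}

Every convex domain is admissible, because intersecting with a convex set does not increase the perimeter. For a non-empty bounded open set $E$ we will always write
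\[
d(y)={\rm dist}(y,\R^n\setminus E)\,,\qquad r=\max d\,,\qquad E_t=\{d>t\}\,,
\]
and $L(t)=P(E_t)$, $V(t)=|E_t|$. Since $|\nabla d|=1$ almost everywhere in $E$, the sets $\{d=t\}$ with $t>0$ are negligible, and the coarea formula gives $V(t)=\int_t^rL$. Recall also that, by the isoperimetric inequality, a ball $B_R$ of radius $R$ is its own $\alpha$-Cheeger set, so that
\[
h_\alpha(B_R)=n\omega_n^{1/n}\,|B_R|^{\frac1{1^*}-\frac1\alpha}
\]
is a continuous function of $R$, strictly decreasing from $+\infty$ to $0$. The following theorem collects three known results.

\begin{thm}\label{known}
The following facts hold.
\begin{itemize}
\item[{\bf 1.}] For $1\leq\alpha<1^*$, every non-empty bounded open set has an $\alpha$-Cheeger set.
\item[{\bf 2.}] Let $A\subseteq\R^n$ be a non-empty bounded open set with smooth boundary, and let $H$ be the sum of the principal curvatures of $\partial A$. Then, with $c_n=(n-1)(n\omega_n)^{1/(n-1)}$,
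\[
\int_{\partial A}|H|\,d\H^{n-1}\geq c_n\Big(\inf\big\{P(F):\ F\supseteq A,\ F\hbox{ bounded}\big\}\Big)^{\frac{n-2}{n-1}}\,.
\]
\item[{\bf 3.}] If $E\subseteq\R^2$ is a simply connected domain with smooth boundary, then $L(t)\leq P(E)-2\pi t$ for almost every $t\in(0,r)$.
\end{itemize}
\end{thm}

Point~1 is classical for $\alpha=1$, and it is proved in~\cite[Section~2]{PS} for $\alpha>1$. Point~2 is the extended Minkowski inequality of Agostiniani, Fogagnolo and Mazzieri~\cite{AFM} when $n\geq3$; when $n=2$ it says that a closed curve has total absolute curvature at least $2\pi$. Point~3 is the inequality of Sz.-Nagy~\cite{Nagy}, see also~\cite{Hartman}.\par

We now turn to outward minimizing sets. The properties below are elementary, and the first ones are standard (compare~\cite{HI}); we prove all of them, since we need them without any regularity assumption. The \emph{essential interior} $E^\circ$ of $E$ is the open set of the points $y$ such that $|B_\rho(y)\setminus E|=0$ for some $\rho>0$. Observe that $\Omega^\circ=\Omega$ for every Lipschitz domain.

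\begin{thm}\label{properties}
Let $E\subseteq\R^n$ be an outward minimizing set with $|E|>0$. Then:
\begin{itemize}
\item[{\bf 1.}] $P(E\cap F)\leq P(F)$ for every bounded set $F$;
\item[{\bf 2.}] Any countable intersection of translates of $E$ is outward minimizing;
\item[{\bf 3.}] $E$ coincides with $E^\circ$ up to a negligible set;
\item[{\bf 4.}] If $E=E^\circ$, then every $E_t$ is outward minimizing; in particular, $L$ is non-increasing and $L\leq P(E)$;
\item[{\bf 5.}] If $E=E^\circ$, then $\Delta d\leq0$ in $E$ in the sense of distributions;
\item[{\bf 6.}] If $E$ is open, then all its $\alpha$-Cheeger sets are outward minimizing.
\end{itemize}
\end{thm}
\begin{proof}
{\bf 1.} Combine $P(E\cap F)+P(E\cup F)\leq P(E)+P(F)$ with $P(E)\leq P(E\cup F)$.\\
{\bf 2.} Let $G=\bigcap_j(E+z_j)$, and let $F\supseteq G$ be bounded. Applying point~1 repeatedly, we see that the sets $F\cap\bigcap_{j\leq k}(E+z_j)$ have perimeter at most $P(F)$. They converge to $G$ in $L^1$, hence $P(G)\leq P(F)$ by lower semicontinuity.\\
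{\bf 3.} Let $y\notin E^\circ$, so that $m(\rho)=|B_\rho(y)\setminus E|$ is positive for every $\rho>0$. For almost every $\rho$, the inequality $P(E)\leq P(E\cup B_\rho(y))$ reads $P(E;B_\rho(y))\leq m'(\rho)$, and then
\[
n\omega_n^{1/n}m(\rho)^{1-\frac1n}\leq P(B_\rho(y)\setminus E)=P(E;B_\rho(y))+m'(\rho)\leq2m'(\rho)\,.
\]
An integration gives $m(\rho)\geq\omega_n(\rho/2)^n$. Thus $E^\circ$ is exactly the set of the points where $E$ has density $1$, and the claim follows from the Lebesgue density theorem.\\
{\bf 4.} Let $\{z_j\}$ be a dense sequence in the open ball $B_t$, and let $G=\bigcap_j(E+z_j)$. Clearly $E_t\subseteq G$. Conversely, the function $z\mapsto|G\setminus(E+z)|$ is continuous and vanishes at every $z_j$, so it vanishes on $B_t$. By Fubini's theorem, for almost every $y\in G$ we have $|B_t(y)\setminus E|=0$; this means that $B_t(y)\subseteq E^\circ=E$, that is, $d(y)\geq t$. Hence $G=E_t$ up to a negligible set, and point~2 applies.\\
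{\bf 5.} Let $\varphi\in C^\infty_c(E)$ be non-negative, and let $\eps>0$. For every $t>0$ the bounded set $\{d+\eps\varphi>t\}$ contains $E_t$. By point~4 and the coarea formula,
\[
\int_E|\nabla d+\eps\nabla\varphi|\geq\int_E|\nabla d|\,.
\]
Since $|\nabla d|=1$ almost everywhere in $E$, differentiating at $\eps=0$ we find $\int_E\nabla d\cdot\nabla\varphi\geq0$.\\
{\bf 6.} If $C$ is an $\alpha$-Cheeger set of $E$ and $F\supseteq C$ is bounded, then point~1 gives
\[
P(F)\geq P(F\cap E)\geq h_\alpha(E)\,|F\cap E|^{1/\alpha}\geq h_\alpha(E)\,|C|^{1/\alpha}=P(C)\,.\qedhere
\]
\end{proof}

\section{Inner parallel sets\label{parallel}}

The purpose of this section is to show that, in an admissible domain, the infimum in~(\ref{halpha}) can be computed with sets whose inner parallel sets lose perimeter at least as fast as those of a ball.

\begin{defin}\label{defnagy}
Let $E\subseteq\R^n$ be a non-empty bounded open set of finite perimeter, and define $b>0$ by $P(E)=n\omega_nb^{n-1}$. We call $E$ a \emph{Nagy set} if
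\begin{equation}\label{nagy}
L(t)\leq n\omega_n(b-t)^{n-1}\qquad\hbox{for almost every }t\in(0,r)\,.
\end{equation}
\end{defin}

Notice that $r\leq b$, by the isoperimetric inequality. For convex sets, (\ref{nagy}) is a well known consequence of the Alexandrov--Fenchel inequalities.

\begin{thm}\label{thmnagy}
Every non-empty outward minimizing set $E$ with $E=E^\circ$ is a Nagy set.
\end{thm}
\begin{proof}
Fix a smooth function $\chi\geq0$ supported in an interval $[t_0,t_1]\subseteq(0,r)$. We claim that
\begin{equation}\label{weak}
\int_0^r\chi'(t)L(t)\,dt\geq c_n\int_0^r\chi(t)L(t)^{\frac{n-2}{n-1}}\,dt\,.
\end{equation}
For $0<\delta<\min\{t_0/4,\,r-t_1\}$, let $d_\delta$ be the convolution of $d$ with a standard mollifier of radius $\delta$. Then $|d_\delta-d|\leq\delta$, so $\chi(d_\delta)$ vanishes outside the compact set $K=\{d\geq3t_0/4\}$. Being an infimum of distances from points, $d$ satisfies $D^2d\leq(2/t_0)\,{\rm Id}$ in $\{d>t_0/2\}$ in the sense of distributions. Recalling point~5 of Theorem~\ref{properties}, we deduce that
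\begin{equation}\label{hess}
D^2d_\delta\leq\frac2{t_0}\,{\rm Id}\,,\qquad\Delta d_\delta\leq0\qquad\hbox{in }K\,.
\end{equation}
Where $\nabla d_\delta\neq0$, let us set
\[
\nu_\delta=\frac{\nabla d_\delta}{|\nabla d_\delta|}\,,\qquad g_\delta=D^2d_\delta\,\nu_\delta\cdot\nu_\delta\,,\qquad f_\delta=-\Delta d_\delta+g_\delta\,,
\]
and let $f_\delta=g_\delta=0$ elsewhere. By Sard's theorem, for almost every $t\in[t_0,t_1]$ the bounded open set $\{d_\delta>t\}$ has smooth boundary, with mean curvature $H=f_\delta/|\nabla d_\delta|$. This set contains $E_{t+\delta}$, which is non-empty and outward minimizing. Point~2 of Theorem~\ref{known} and the coarea formula then give
\begin{equation}\label{smooth}
c_n\int_0^r\chi(t)L(t+\delta)^{\frac{n-2}{n-1}}\,dt\leq\int_0^r\chi(t)\int_{\{d_\delta=t\}}|H|\,d\H^{n-1}\,dt=\int_K\chi(d_\delta)\,|f_\delta|\,.
\end{equation}
To estimate the last integral, we observe that in $K$
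\[
|f_\delta|=f_\delta+2f_\delta^-\leq-\Delta d_\delta+g_\delta^++2f_\delta^-\,.
\]
Since $-f_\delta$ is the trace of $D^2d_\delta$ on the hyperplane orthogonal to $\nu_\delta$, (\ref{hess}) shows that $g_\delta^+$ and $f_\delta^-$ are bounded in $K$, uniformly in $\delta$. Let us check that they tend to $0$ almost everywhere. As $d$ is locally semiconcave in $E$, we have $\nabla d\in BV_{\rm loc}(E)$; call $M$ the density of the absolutely continuous part of $D^2d$. At almost every point of $K$, we have $\nabla d_\delta\to\nabla d$ and $D^2d_\delta\to M$, and $M$ is the approximate differential of $\nabla d$, see~\cite[Theorem~3.83]{AFP}. From $|\nabla d|=1$ and $\Delta d\leq0$ we get $M\nabla d=0$ and ${\rm tr}\,M\leq0$ almost everywhere. Therefore $g_\delta\to0$ and $f_\delta\to-{\rm tr}\,M\geq0$ almost everywhere in $K$, as required. By dominated convergence and an integration by parts,
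\[
\limsup_{\delta\to0}\int_K\chi(d_\delta)\,|f_\delta|\leq\lim_{\delta\to0}\int_K\chi'(d_\delta)|\nabla d_\delta|^2=\int_E\chi'(d)=\int_0^r\chi'(t)L(t)\,dt\,.
\]
Since $L$ is monotone and bounded, we can pass to the limit in the left side of~(\ref{smooth}) as well, and~(\ref{weak}) follows.\par

By~(\ref{weak}), the non-increasing function $L$, which is positive in $(0,r)$, satisfies $-L'\geq c_nL^{(n-2)/(n-1)}$ almost everywhere. Equivalently, the function $(L/(n\omega_n))^{1/(n-1)}$ has derivative at most $-1$ almost everywhere. This function is non-increasing and bounded above by $b$, so it does not exceed $b-t$.
\end{proof}

\begin{cor}\label{minseq}
If $\Omega$ is admissible and $1\leq\alpha<1^*$, then there is a sequence of Nagy sets contained in $\Omega$ whose $\alpha$-Cheeger ratios converge to $h_\alpha(\Omega)$. If $\Omega$ is outward minimizing, the sequence can be taken constant.
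\end{cor}
\begin{proof}
Suppose that $\Omega$ is outward minimizing, and let $C$ be an $\alpha$-Cheeger set. By points~6 and~3 of Theorem~\ref{properties}, $C^\circ\subseteq\Omega^\circ=\Omega$ is an outward minimizing $\alpha$-Cheeger set which coincides with its essential interior. It is a Nagy set by Theorem~\ref{thmnagy}.\par

Suppose now that $\Omega\subseteq\R^2$ is simply connected. Since $\partial\Omega$ is Lipschitz, there is a smooth vector field whose flow sends $\overline\Omega$ into $\Omega$ for all small positive times. Moving an $\alpha$-Cheeger set along this flow, and then using the usual smooth approximation of sets of finite perimeter, we find smooth open sets compactly contained in $\Omega$ whose ratios converge to $h_\alpha(\Omega)$. By the subadditivity of $m\mapsto m^{1/\alpha}$, each of them has a connected component whose ratio is not larger. Filling the holes of this component does not increase the ratio either, and gives a subset of $\Omega$, because $\Omega$ is simply connected. The resulting sets are Nagy sets by point~3 of Theorem~\ref{known}.
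\end{proof}

\section{The comparison with the ball\label{comparison}}

In this section we prove our main result. We first construct test functions on a Nagy set starting from functions on a ball, then we deduce the sharp inequality with its equality case, and finally we write down the constants in the most relevant situations.

\subsection{A transplantation theorem for Nagy sets}

In the whole subsection, $E$ is a Nagy set, $1\leq\alpha<1^*$, and $B_R$ is the ball centered at the origin which has the same $\alpha$-Cheeger ratio as $E$. We set
\[
D=\omega_nb^n-|E|\,,\qquad x_E=\frac{|E|}{\omega_nb^n}\,,\qquad\beta=\frac\alpha{1^*-\alpha}\,.
\]
By the isoperimetric inequality, $D\geq0$ and $0<x_E\leq1$. The exponent $\beta$ is chosen so that
\begin{equation}\label{beta}
\beta\Big(\frac1\alpha-\frac1{1^*}\Big)=\frac1{1^*}\,.
\end{equation}
The ratio of $E$ is $n\omega_n^{1/n}|E|^{1/1^*-1/\alpha}x_E^{-1/1^*}$, hence~(\ref{beta}) gives
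\begin{equation}\label{radius}
|B_R|=|E|\,x_E^\beta\,,\qquad\hbox{that is,}\qquad R^n=b^n\,x_E^{\beta+1}\,.
\end{equation}
We begin by rewriting~(\ref{nagy}) in terms of volumes, as in~\cite{PW,BNT}.

\begin{lem}\label{profile}
For almost every $t\in(0,r)$ one has
\begin{equation}\label{key}
L(t)\leq n\omega_n^{1/n}\big(V(t)+D\big)^{1/1^*}\,.
\end{equation}
Moreover, $r\geq b\big(1-(1-x_E)^{1/n}\big)$.
\end{lem}
\begin{proof}
By~(\ref{nagy}), for every $t\in[0,r]$ we have $V(t)+D=\omega_nb^n-\int_0^tL\geq\omega_n(b-t)^n$. Inserting this in~(\ref{nagy}) gives~(\ref{key}), and choosing $t=r$ gives the bound on $r$.
\end{proof}

The gain in our construction is measured by the function
\[
\kappa(x)=x^\beta\big(1+\beta(1-x)\big)\,,\qquad0\leq x\leq1\,.
\]
Since $\kappa'(x)=\beta(\beta+1)x^{\beta-1}(1-x)$, this function increases strictly from $0$ to $1$.

\begin{thm}[Transplantation theorem]\label{transplant}
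Let $u$ be a Lipschitz function on $\R^n$ vanishing outside $B_R$. Then there is a Lipschitz function $v\geq0$ on $\R^n$, vanishing outside $E$, such that ${\rm Lip}(v)\leq{\rm Lip}(u)$ and the following hold:
\begin{itemize}
\item[(i)] for every convex function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$,
\[
\int_E\Phi(|\nabla v|)\leq\int_{B_R}\frac{\Phi\big(\kappa(x_E)|\nabla u|\big)}{\kappa(x_E)}\leq\int_{B_R}\Phi(|\nabla u|)\,;
\]
\item[(ii)] for every $1\leq q\leq\alpha$,
\[
\int_Ev^q\geq\int_{B_R}|u|^q\,.
\]
\end{itemize}
\end{thm}
\begin{proof}
By the P\'olya--Szeg\H{o} principle we may replace $u$ by the symmetric decreasing rearrangement of $|u|$. Thus $u(y)=U(|y|)$, where $U$ is Lipschitz and non-increasing on $[0,R]$, and $U(R)=0$. For $0\leq t<r$, let us define $x(t)$, $w(t)$ and $\sigma(t)$ by
\[
x=\frac V{V+D}\,,\qquad w=x^{\beta/\alpha}\,,\qquad\omega_n\sigma^n=Vx^\beta=Vw^\alpha\,.
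\]
The functions $x$ and $w$ are non-increasing with values in $(0,1]$, and $x(0)=x_E$. By~(\ref{radius}) we have $\sigma(0)=R$, while $\sigma(t)\to0$ as $t\to r$. Moreover, (\ref{beta}) can be written as $\beta/\alpha=(\beta+1)/1^*$, so that
\[
w\,(V+D)^{1/1^*}=\big(x^{\beta+1}(V+D)\big)^{1/1^*}=(\omega_n\sigma^n)^{1/1^*}\,.
\]
Together with~(\ref{key}), this gives
\begin{equation}\label{first}
w\,L\leq n\omega_n\sigma^{n-1}\qquad\hbox{almost everywhere.}
\end{equation}
On the other hand, the derivative of $m\mapsto m^{\beta+1}(m+D)^{-\beta}$ is $\kappa\big(m/(m+D)\big)$, and $V'=-L$. Hence
\begin{equation}\label{second}
-n\omega_n\sigma^{n-1}\sigma'=\kappa(x)\,L\qquad\hbox{almost everywhere.}
\end{equation}
Since $L$ is essentially bounded by~(\ref{nagy}), and $L\geq n\omega_n^{1/n}V^{1/1^*}$, the function $\sigma$ is a locally bi-Lipschitz decreasing bijection from $[0,r)$ onto $(0,R]$. This justifies the chain rules and the changes of variable below. Putting together~(\ref{first}) and~(\ref{second}), we obtain $w|\sigma'|\leq\kappa(x)$.\par

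We now define
\[
\phi(t)=U(\sigma(t))\,,\qquad\psi(t)=\int_0^tw(\tau)\phi'(\tau)\,d\tau\,,\qquad v=\psi\circ d\,.
\]
The function $\phi$ is non-decreasing with $\phi(0)=0$, and
\begin{equation}\label{slope}
0\leq\psi'=w\,|\sigma'|\,|U'(\sigma)|\leq\kappa(x)\,|U'(\sigma)|\,.
\end{equation}
Thus $\psi$ is Lipschitz on $[0,r]$, $v$ vanishes outside $E$, and ${\rm Lip}(v)\leq{\rm Lip}(u)$.\par

To prove~(i), recall that $k\mapsto\Phi(kz)/k$ is non-decreasing for every $z\geq0$, and that $\kappa(x)\leq\kappa(x_E)\leq1$. By the coarea formula, (\ref{slope}) and~(\ref{second}),
\begin{align*}
\int_E\Phi(|\nabla v|)=\int_0^r\Phi(\psi')L\,dt&\leq\int_0^r\frac{\Phi\big(\kappa(x)|U'(\sigma)|\big)}{\kappa(x)}\,n\omega_n\sigma^{n-1}|\sigma'|\,dt\\
&\leq\int_{B_R}\frac{\Phi\big(\kappa(x_E)|\nabla u|\big)}{\kappa(x_E)}\leq\int_{B_R}\Phi(|\nabla u|)\,.
\end{align*}
To prove~(ii), notice that $\psi\geq w\phi$, because $w$ is non-increasing and $\phi'\geq0$. Furthermore $w^qV\geq w^\alpha V=\omega_n\sigma^n$, because $w\leq1$ and $q\leq\alpha$. Integrating by parts, we conclude that
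\begin{align*}
\int_Ev^q=\int_0^r\psi^qL\,dt=q\int_0^r\psi^{q-1}\psi'\,V\,dt&\geq q\int_0^r\phi^{q-1}\phi'\,w^qV\,dt\\
&\geq q\int_0^RU(s)^{q-1}|U'(s)|\,\omega_ns^n\,ds=\int_{B_R}u^q\,.\qedhere
\end{align*}
\end{proof}

\begin{rem}
If $\Omega$ is an outward minimizing Lipschitz domain, Corollary~\ref{minseq} allows us to take for $E$ an $\alpha$-Cheeger set of $\Omega$, so that $h_\alpha(B_R)=h_\alpha(\Omega)$. Theorem~\ref{transplant} is then a rearrangement inequality which goes from the ball to the domain. For instance, for every $\Phi$ as above, the infimum of $\int\Phi(|\nabla v|)-\int v$ among the Lipschitz functions vanishing outside $\Omega$ is not larger than the corresponding infimum for $B_R$.
\end{rem}

For $q>\alpha$ we use instead the test function of~\cite{PW,BNT}, which suffices when $\alpha$ is close to $1^*$.

\begin{lem}\label{large}
Let $1<p<\infty$ and $1\leq q<p^*$. There exist $\bar\alpha\in[1,1^*)$ and a continuous, strictly increasing function $G:[0,1]\to[0,1]$ with $G(1)=1$, both depending only on $n$, $p$ and $q$, such that
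\[
\lambda_{p,q}(E)\leq G(x_E)\,\lambda_{p,q}(B_R)\qquad\hbox{whenever }\bar\alpha\leq\alpha<1^*\,.
\]
If $n=p=q=2$, one can take $\bar\alpha=3/2$.
\end{lem}
\begin{proof}
Let $u(y)=U(|y|)$ be a positive, radially decreasing minimizer for $\lambda_{p,q}(B_1)$. As is well known, $U$ is bounded, and the Euler--Lagrange equation reads
\[
s^{n-1}|U'(s)|^{p-1}=c\int_0^s\tau^{n-1}U(\tau)^{q-1}\,d\tau
\]
for some $c>0$. In particular, $U\in C^1([0,1])$ and $U'<0$ in $(0,1]$. For $0\leq x\leq1$, consider the shell $A_x=\{1-x<|y|^n<1\}$, whose volume is $\omega_nx$, and set
\[
F(x)=\frac{\int_{A_x}u^q}{\int_{B_1}u^q}\,,\qquad G(x)=\frac{\int_{A_x}|\nabla u|^p}{\int_{B_1}|\nabla u|^p}\,.
\]
The function $G$ has the stated properties. As for $F$, it is continuous and positive on $(0,1]$, and for suitable positive constants $1-F(x)\leq c_1(1-x)$ and $F(x)\geq c_2x^{q+1}$. Therefore $\log F(x)/\log x$ is bounded in $(0,1)$, that is, $F(x)\geq x^N$ for some $N=N(n,p,q)$.\par

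Define now $\varrho(t)$ by $\omega_n\varrho^n=V+D$. This function decreases from $b$ to $b(1-x_E)^{1/n}$, it satisfies $n\omega_n\varrho^{n-1}|\varrho'|=L$, and $|\varrho'|\leq1$ by~(\ref{key}). Hence $v=U(\varrho(d)/b)$ is Lipschitz and vanishes outside $E$, and the coarea formula gives
\[
\int_Ev^q=b^n\int_{A_{x_E}}u^q\,,\qquad\int_E|\nabla v|^p\leq b^{n-p}\int_{A_{x_E}}|\nabla u|^p\,.
\]
Let $\vartheta=p-n+np/q>0$, so that $\lambda_{p,q}(B_s)=s^{-\vartheta}\lambda_{p,q}(B_1)$. Using~(\ref{radius}), we get
\[
\lambda_{p,q}(E)\leq\frac{G(x_E)}{F(x_E)^{p/q}}\,\lambda_{p,q}(B_b)\leq G(x_E)\,x_E^{\frac{(\beta+1)\vartheta}n-\frac{Np}q}\,\lambda_{p,q}(B_R)\,.
\]
Since $\beta\to\infty$ as $\alpha\to1^*$, the last exponent is non-negative for $\alpha$ close enough to $1^*$, and this proves the first claim.\par

If $n=p=q=2$, that exponent is $\frac2{2-\alpha}-N$, so it remains to check that we can take $N=4$. Let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_0$, and recall that $J_0(z)=\prod_k(1-z^2/j_k^2)$, that $\sum_kj_k^{-2}=1/4$, and that $j_1^2<6$. In terms of $x=1-s^2$ and $a_k=j_1^2/j_k^2\leq1$, the function $U(s)=J_0(j_1s)$ becomes $W(x)=\prod_k(1-a_k+a_kx)$, and
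\[
\frac{xW'(x)}{W(x)}=\sum_k\frac{a_kx}{1-a_k+a_kx}\leq\sum_ka_k=\frac{j_1^2}4<\frac32\,.
\]
Thus $W(x)^2/x^3$ is decreasing, so that $W(x\tau)^2\geq x^3W(\tau)^2$ for $x,\tau\in(0,1]$. Integrating in $\tau$, we obtain $F(x)=\int_0^xW^2\big/\int_0^1W^2\geq x^4$.
\end{proof}

\subsection{The sharp inequality}

We are now in a position to prove~(\ref{principle}).

\begin{thm}[Reverse inequality for the $\alpha$-Cheeger constant]\label{main}
Let $\Omega\subseteq\R^n$ be an admissible domain, for instance a convex one. Let $1\leq\alpha<1^*$, $1<p<\infty$ and $1\leq q<p^*$, and assume that one of the following holds:
\begin{itemize}
\item[(i)] $q\leq\alpha$;
\item[(ii)] $\alpha\geq\bar\alpha(n,p,q)$, where $\bar\alpha<1^*$ is given by Lemma~\ref{large}.
\end{itemize}
If $B$ is a ball with $h_\alpha(B)=h_\alpha(\Omega)$, then
\begin{equation}\label{mainineq}
\lambda_{p,q}(\Omega)\leq\lambda_{p,q}(B)\,,
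\end{equation}
and equality holds if and only if $\Omega$ is a ball.
\end{thm}
\begin{proof}
Let $E^j\subseteq\Omega$ be the Nagy sets given by Corollary~\ref{minseq}, and let $R_j$, $b_j$, $r_j$ and $x_j=x_{E^j}$ be the corresponding quantities. Since the ratios of the sets $E^j$ converge to $h_\alpha(B)$, the radii $R_j$ converge to the radius $R$ of $B$. A Lipschitz function vanishing outside $E^j$ belongs to $W^{1,p}_0(\Omega)$, and the Lipschitz functions vanishing outside a ball are dense in $W^{1,p}_0$ of that ball. Hence Theorem~\ref{transplant} with $\Phi(z)=z^p$ in case~(i), and Lemma~\ref{large} in case~(ii), give
\begin{equation}\label{gain}
\lambda_{p,q}(\Omega)\leq g(x_j)\,\lambda_{p,q}(B_{R_j})\,,
\end{equation}
where $g=\kappa^{p-1}$ and $g=G$ respectively. As $g\leq1$, letting $j\to\infty$ we obtain~(\ref{mainineq}).\par

Equality clearly holds for balls. Suppose conversely that it holds for $\Omega$. Since $g$ is strictly increasing and $g(1)=1$, (\ref{gain}) forces $x_j\to1$. Then $b_j\to R$ by~(\ref{radius}), and $\liminf r_j\geq R$ by Lemma~\ref{profile}. Being bounded, $\Omega$ must contain an open ball of radius $R$, and we can assume that this ball is $B$.\par

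Let $u\geq0$ be a minimizer for $\lambda_{p,q}(B)$, extended by zero. It is also a minimizer for $\lambda_{p,q}(\Omega)$. For every non-negative $\varphi\in C^\infty_c(\Omega)$ and every $\eps>0$ we have $\|u+\eps\varphi\|_q\geq\|u\|_q$, hence $\|\nabla u+\eps\nabla\varphi\|_p\geq\|\nabla u\|_p$, and so
\[
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\geq0\,.
\]
Thus $u$ is a non-negative, non-zero weak supersolution of the $p$-Laplace equation in the connected set $\Omega$. By the weak Harnack inequality~\cite{Trudinger}, $u>0$ almost everywhere in $\Omega$. This means that $|\Omega\setminus B|=0$ and, since $\Omega$ is open, that $\Omega=B$.
\end{proof}

\subsection{Computation of the optimal constants}

To end the section we make~(\ref{mainineq}) explicit in two cases. Let $p'=p/(p-1)$, and let $T_p=\lambda_{p,1}^{-1/(p-1)}$ be the $p$-torsional rigidity, so that $T_2=T$. As above, $j_1=2.404\ldots$ is the first zero of $J_0$.

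\begin{cor}\label{explicit}
For every admissible domain $\Omega\subseteq\R^n$ and every $1<p<\infty$,
\begin{equation}\label{ptorsion}
T_p(\Omega)\,h_1(\Omega)^{n+p'}\geq\frac{\omega_n\,n^{n+1}}{n+p'}\,.
\end{equation}
If $n=2$, then also
\begin{equation}\label{eigen}
\lambda_1(\Omega)\leq\frac{j_1^2}{64\pi^2}\,h_{3/2}(\Omega)^6\,.
\end{equation}
In both inequalities, equality holds if and only if $\Omega$ is a ball. In particular, the conjecture~(\ref{ckj}) is true.
\end{cor}
\begin{proof}
The solution of $-\Delta_pu=1$ in $B_R$ with zero boundary values has $|\nabla u|^{p-1}=|y|/n$, whence
\[
T_p(B_R)=\int_{B_R}|\nabla u|^p=\frac{n^{1-p'}\omega_n}{n+p'}\,R^{n+p'}\,.
\]
Since $h_1(B_R)=n/R$, (\ref{ptorsion}) is case~(i) of Theorem~\ref{main} with $q=\alpha=1$. In the plane, $h_{3/2}(B_R)=2(\pi/R)^{1/3}$ and $\lambda_1(B_R)=j_1^2/R^2$, so~(\ref{eigen}) is case~(ii) with $p=q=2$ and $\alpha=3/2$.
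\end{proof}

\begin{rem}
Since $h_1(\Omega)\leq P(\Omega)/|\Omega|$, inequality~(\ref{ptorsion}) remains true and sharp with $P(\Omega)/|\Omega|$ in place of $h_1(\Omega)$. The limit case $p=\infty$ is also covered by our argument. Indeed, if we apply Theorem~\ref{transplant} to $u(y)=(R-|y|)^+$, then $v$ is $1$-Lipschitz, hence not larger than the distance from $\partial\Omega$. This gives
\[
h_1(\Omega)^{n+1}\int_\Omega{\rm dist}(y,\partial\Omega)\,dy\geq\frac{\omega_n\,n^{n+1}}{n+1}\,.
\]
\end{rem}

\section{Counterexamples\label{counter}}

We close the paper by discussing the assumptions of Theorem~\ref{main}. First of all, the range $q\leq\alpha$ cannot be enlarged uniformly in $p$: as soon as $q>\alpha$, every domain other than a ball is a counterexample when $p$ is small.

\begin{prop}\label{sharp}
Let $1\leq\alpha<q<1^*$, let $\Omega\subseteq\R^n$ be a Lipschitz domain which is not a ball, and let $B$ be a ball with $h_\alpha(B)=h_\alpha(\Omega)$. Then $\lambda_{p,q}(\Omega)>\lambda_{p,q}(B)$ for all $p$ close enough to $1$.
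\end{prop}
\begin{proof}
Let $C$ be a $q$-Cheeger set of $\Omega$. We claim that $C$ is not a ball. Otherwise, since $\Omega$ is connected and different from $C$, a portion of $\partial C$ would lie in $\Omega$. Pushing this portion outward changes the logarithm of the $q$-Cheeger ratio, per unit of added volume, at the rate
\[
\frac H{P(C)}-\frac1{q|C|}=\frac1{|C|}\Big(\frac1{1^*}-\frac1q\Big)<0\,,
\]
which is impossible. Let now $\tau\in(0,1)$ be such that $\frac1q=\frac{1-\tau}\alpha+\frac\tau{1^*}$. As the isoperimetric inequality is strict for $C$,
\[
h_q(\Omega)=\bigg(\frac{P(C)}{|C|^{1/\alpha}}\bigg)^{1-\tau}\bigg(\frac{P(C)}{|C|^{1/1^*}}\bigg)^\tau>h_\alpha(B)^{1-\tau}\big(n\omega_n^{1/n}\big)^\tau=h_q(B)\,.
\]
For every $u\in C^\infty_c(\Omega)$, the coarea formula and Minkowski's integral inequality give
\[
\int_\Omega|\nabla u|\geq h_q(\Omega)\int_0^\infty\big|\{|u|>t\}\big|^{1/q}\,dt\geq h_q(\Omega)\,\|u\|_q\,,
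\]
and then $\lambda_{p,q}(\Omega)\geq|\Omega|^{1-p}h_q(\Omega)^p$ by H\"older's inequality. On the other hand, testing with Lipschitz approximations of the characteristic function of $B$, we find $\limsup_{p\to1}\lambda_{p,q}(B)\leq h_q(B)$. The conclusion follows.
\end{proof}

Next, long rectangles show that~(\ref{eigen}) has no analogue with the ball as maximizer when $\alpha$ is close to $1$. By~\cite[Section~3]{PS}, a sufficiently long rectangle $Q$ of width $2$ has $h_\alpha(Q)=\alpha\big(\pi/(\alpha-1)\big)^{1-1/\alpha}$. The disk with the same constant has radius $R$ given by
\[
R^{\frac2\alpha-1}=\frac2\alpha\,(\alpha-1)^{1-\frac1\alpha}\,.
\]
Since $\lambda_1(Q)>\pi^2/4$, inequality~(\ref{mainineq}) with $p=q=2$ fails whenever $R\geq2j_1/\pi=1.53\ldots$ This happens for all $\alpha$ close to $1$, because $R\to2$, and it still happens for $\alpha=11/10$, where $R>1.6$.\par

Finally, the geometric assumption cannot be removed, in agreement with~\cite{LMR}. In the plane a single hole is enough to destroy the inequality, and in higher dimension not even a trivial topology can replace outward minimality.

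\begin{prop}\label{annulus}
Let $1\leq\alpha<1^*$, $p=2$ and $q=1$. Then~(\ref{mainineq}) fails for $\Omega_\eps=B_1\setminus\overline{B_\eps}$ when $\eps$ is small. If $n\geq3$, it also fails for some Lipschitz domain homeomorphic to a ball.
\end{prop}
\begin{proof}
Using $\Omega_\eps$ itself as a competitor, we get $h_\alpha(\Omega_\eps)\leq h_\alpha(B_1)+O(\eps^{n-1})$. The ball with the same $\alpha$-Cheeger constant has then torsional rigidity at least $T(B_1)-O(\eps^{n-1})$. Let $u$ and $u_\eps$ be the torsion functions of $B_1$ and $\Omega_\eps$, extended by zero. Since $\int\nabla u\cdot\nabla u_\eps=\int u_\eps=T(\Omega_\eps)$, we have
\[
T(B_1)-T(\Omega_\eps)=\int_{B_1}|\nabla(u-u_\eps)|^2\geq\Big(\frac{1-\eps^2}{2n}\Big)^2{\rm cap}(\overline{B_\eps},B_1)\,.
\]
The capacity is of order $\eps^{n-2}$ if $n\geq3$, and of order $1/|\log\eps|$ if $n=2$. In both cases it is much larger than $\eps^{n-1}$, and the first claim follows. If $n\geq3$, fix such an $\eps$ and remove from $\Omega_\eps$ a thin closed cylinder joining the two components of the boundary. This does not increase the torsional rigidity, and it changes perimeter and volume as little as we wish, so the same comparison applies.
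\end{proof}

\begin{rem}
For fixed $p$ and $q$, we have not determined the exact range of $\alpha$ in which~(\ref{mainineq}) holds. For the first Dirichlet eigenvalue in the plane, our results show only that it holds for $\alpha\geq3/2$ and fails for $\alpha=11/10$ and for $\alpha$ close to $1$.
\end{rem}

\end{document}
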